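\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of a continuous Frobenius theorem]{A Short Proof of a Frobenius Theorem for Corank-1 Continuous Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luzzatto, T\"ureli and War proved that, in dimensions two and three, (uniform) asymptotic involutivity of a continuous corank-1 distribution implies its (unique) integrability. We deduce both existence and uniqueness from one scalar linear ODE. The same argument proves the averaged version of their theorem, once the averages are correctly normalized. Examples show that this version is false without the normalization.
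\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a smooth Riemannian manifold and $\Delta$ a continuous corank-1 distribution on $M$. An \emph{integral manifold} of $\Delta$ is a $C^1$ submanifold $N$ with $T_pN=\Delta_p$ for all $p\in N$. We call $\Delta$ \emph{integrable} if every point lies on an integral manifold, and \emph{uniquely integrable} if, in addition, any two integral manifolds through a point agree near that point. These are local properties, so we may write $\Delta=\ker\eta$ with $\eta$ a continuous nowhere vanishing 1-form. We use $\|\cdot\|_p$ for the norm at a point $p$ and $\|\cdot\|$ for the supremum norm. The notation $\eta_k\to\eta$ means uniform convergence.

When $\eta$ is $C^1$, the theorem of Frobenius gives unique integrability as soon as $\eta\wedge d\eta=0$. When $\eta$ is only continuous, $d\eta$ need not exist. Luzzatto, T\"ureli and War \cite{LTW} found a substitute in terms of approximations of $\eta$. The purpose of this note is to give a short proof of their result, which we state in its two forms.

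\subsection{Asymptotic involutivity}

\begin{defn}
The distribution $\Delta=\ker\eta$ is \emph{asymptotically involutive} if there are $C^1$ 1-forms $\eta_k\to\eta$ with
\[
\|\eta_k\wedge d\eta_k\|\,e^{\|d\eta_k\|}\to0 .
\]
It is \emph{uniformly asymptotically involutive} if these forms can be chosen to satisfy also
\[
\|\eta_k-\eta\|\,e^{\|d\eta_k\|}\to0 .
\]
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{LTW}}]\label{main}
Let $\dim M\in\{2,3\}$. An asymptotically involutive corank-1 distribution on $M$ is integrable, and a uniformly asymptotically involutive one is uniquely integrable.
\end{thm}

The proof in \cite{LTW} smooths the forms $\eta_k$ and perturbs each $\ker\eta_k$ to an involutive distribution. It then establishes the differentiability and smallness of the perturbation and passes to a limit of leaves. Uniqueness requires a second construction, which rescales forms to closed ones and applies Stokes' formula. The same authors later extended Theorem \ref{main} to all dimensions and coranks \cite{LTWb}, again with separate arguments for existence and uniqueness. The hypotheses there involve suprema, rather than the averages considered below.

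Our proof uses no smoothing, no auxiliary distributions or closed forms, and neither Stokes' formula nor the classical Frobenius theorem. Existence and uniqueness are two special cases of one estimate, Proposition \ref{key}. The only results we quote are the Arzel\`a--Ascoli theorem and the fact that the local flow of a $C^1$ vector field is $C^1$ jointly in time and initial point \cite[Chapter V, Theorem 3.1]{H}.

The ingredients have clear precedents. Solving a total differential equation one variable at a time, and controlling the defect by a linear equation, is the classical route to the Frobenius theorem; see \cite[Chapter VI]{H}. An equation of this kind also defines the perturbation in \cite{LTW}. Limits of surfaces swept out by two approximating flows appear in \cite[Appendix A]{LTWa}. Our uniqueness argument is the interpolation behind the Alekseev--Gr\"obner formula \cite{A}. The simplification comes from estimating the defect for an \emph{arbitrary} initial curve, and measuring it with $\eta_k$ itself. One computation then serves both halves of the theorem and produces the required exponential weights directly.

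\subsection{Asymptotic involutivity on average}

Suppose that $\dim M=3$, and let $(x,y,z)$ be coordinates on an open set $\mathcal U$ in which $\eta(\partial_z)$ is bounded away from zero. Given $C^1$ forms $\eta_k\to\eta$, for large $k$ we can write
\[
\eta=c\,(dz-a\,dx-b\,dy),\qquad \eta_k=c_k(dz-a_k\,dx-b_k\,dy),
\]
with $a_k,b_k,c_k$ of class $C^1$. The kernel of $\eta_k$ is spanned by
\[
X_k=\partial_x+a_k\partial_z,\qquad Y_k=\partial_y+b_k\partial_z .
\]
Choose an open set $\mathcal U'\subset\mathcal U$ and $t_0>0$ such that the flows $e^{tX_k}(p)$ and $e^{tY_k}(p)$ stay in $\mathcal U$ for $p\in\mathcal U'$ and $|t|\le t_0$. Write
\[
d\eta_k=d\eta_{k,1}\,dx\wedge dz+d\eta_{k,2}\,dy\wedge dz+d\eta_{k,3}\,dx\wedge dy
\]
and set
\begin{equation}\label{averages}
\begin{aligned}
\widetilde{d\eta}_{k,1}(p,t)&=\int_0^t\frac{d\eta_{k,1}}{c_k}\big(e^{\tau X_k}(p)\big)\,d\tau,\\
\widetilde{d\eta}_{k,2}(p,t)&=\int_0^t\frac{d\eta_{k,2}}{c_k}\big(e^{\tau Y_k}(p)\big)\,d\tau .
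\end{aligned}
\end{equation}
Finally, let
\[
\Lambda_k(p)=\max_{i=1,2}\ \max_{|t|\le t_0}\ e^{\widetilde{d\eta}_{k,i}(p,t)}\ \ge 1 .
\]
If $\dim M=2$, the coordinates are $(x,z)$ and all terms involving $y$ are omitted.

\begin{defn}\label{defave}
The distribution $\Delta$ is \emph{asymptotically involutive on average} if every point of $M$ has a neighbourhood $\mathcal U'$, with data as above, such that
\[
\alpha_k:=\sup_{p\in\mathcal U'}\|\eta_k\wedge d\eta_k\|_p\,\Lambda_k(p)\to0 .
\]
It is \emph{uniformly asymptotically involutive on average} if the data can be chosen so that also
\[
\beta_k:=\sup_{p\in\mathcal U'}\|\eta_k-\eta\|_p\,\Lambda_k(p)\to0 .
\]
\end{defn}

\begin{thm}[{cf.\ \cite[Theorem 1.5]{LTW}}]\label{ave}
Let $\dim M\in\{2,3\}$. A corank-1 distribution on $M$ which is asymptotically involutive on average is integrable. One which is uniformly asymptotically involutive on average is uniquely integrable.
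\end{thm}

Theorem \ref{main} is a special case. In a relatively compact chart we have $|d\eta_{k,i}/c_k|\le C\|d\eta_k\|$ with $C$ independent of $k$, and the fields $X_k,Y_k$ are uniformly bounded. Taking $\mathcal U'$ small and $t_0\le 1/C$ small, we get $\Lambda_k\le e^{\|d\eta_k\|}$.

\begin{rem}\label{wording}
Definition \ref{defave} differs from the wording of \cite[Definition 1.4]{LTW} in two respects. Both are necessary, and neither affects Theorem~\ref{main}.

First, we make explicit that the limits are uniform in $(p,t)$, in line with the general convention of \cite{LTW}. With pointwise limits the theorem is false (Example \ref{cantor}).

Second, the integrands in \cite{LTW} are not divided by $c_k$. This makes no difference for forms normalized by $c_k\equiv1$. In general, the quotient in \eqref{averages} is what arises in the proofs of Lemmas 6.2 and 8.2 of \cite{LTW}. The denominator is then discarded on the grounds that $c_k\ge1$, a step which is not valid for a numerator of variable sign. Without the denominator, both assertions of the theorem are false (Examples \ref{nonunique} and \ref{contact}).
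\end{rem}

\section{Strategy and main technical step}\label{strategy}

We slide a curve along the flow of $Y_k$ and measure how far the resulting surface is from being tangent to $\ker\eta_k$. There are two sources of error: the initial curve may not be tangent to $\ker\eta_k$, and $\ker\eta_k$ may not be involutive. For existence we choose a curve for which the first error vanishes. For uniqueness we choose one for which the second vanishes.

It is enough to treat dimension three. Indeed, given forms on the $(x,z)$-plane, we add a dummy variable $y$. Then $b_k$, $d\eta_{k,2}$ and $\eta_k\wedge d\eta_k$ vanish and $\Lambda_k$ is unchanged. Locally, the integral surfaces are exactly the products of integral curves with a $y$-interval.

Fix a point of $M$, and take it as the origin of the coordinates in Definition \ref{defave}. After shrinking $\mathcal U'$ and discarding finitely many $k$, we may assume that $\mathcal U'$ is relatively compact in $\mathcal U$ and that on $\mathcal U'$
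\[
a_k\to a,\quad b_k\to b\quad\text{uniformly},\qquad |a_k|,\ |b_k|,\ |c_k|^{-1}\le K
\]
for some constant $K$. Let $0<r\le t_0/2$ be so small that $\mathcal U'$ contains the box $[-r,r]^2\times[-4Kr,4Kr]$, and put
\[
B=[-r,r]^2\times[-2Kr,2Kr].
\]
An orbit of $X_k$ or $Y_k$ starting in $B$ then stays in $\mathcal U'$ as long as $|x|,|y|\le r$. From now on, $C$ denotes constants that do not depend on $k$.

\begin{prop}\label{key}
Let $\gamma(s)=(x(s),y(s),z(s))$, $|s|\le r$, be a $C^1$ curve in $B$. For $|t|\le r$, let
\[
\sigma_k(s,t)=\big(x(s),\,t,\,u_k(s,t)\big):=e^{(t-y(s))Y_k}(\gamma(s))
\]
be the point where the $Y_k$-orbit of $\gamma(s)$ meets the plane $\{y=t\}$. Then $u_k$ is $C^1$ and
\begin{equation}\label{estimate}
\big|\partial_su_k-a_k(\sigma_k)\,x'(s)\big|\le C\Big(|\eta_k(\gamma'(s))|\,\Lambda_k(\gamma(s))+\alpha_k\,|x'(s)|\Big).
\end{equation}
\end{prop}

We prove this in Section \ref{sec:estimate}, and deduce the two assertions of Theorem \ref{ave} in Sections \ref{sec:existence} and \ref{sec:uniqueness}.

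\section{The estimate}\label{sec:estimate}

\begin{proof}[Proof of Proposition \ref{key}]
In this proof we drop the index $k$, and subscripts $x,z,s$ denote partial derivatives. Put $h=X(b)-Y(a)$. Differentiating $\eta=c(dz-a\,dx-b\,dy)$ gives
\begin{equation}\label{identities}
d\eta_2=Y(c)+c\,b_z,\qquad \eta\wedge d\eta=-c^2h\,dx\wedge dy\wedge dz .
\end{equation}
The function $u$ is $C^1$ because the flow of $Y$ is, and it satisfies
\[
u(s,t)=z(s)+\int_{y(s)}^t b\big(x(s),\tau,u(s,\tau)\big)\,d\tau .
\]
Hence
\begin{equation}\label{us}
u_s=z'-b(\gamma)\,y'+\int_{y(s)}^t\big(b_x\,x'+b_z\,u_s\big)\,d\tau .
\end{equation}
Fix $s$, evaluate all coefficients at $\sigma(s,t)$, and consider
\[
E(t)=\eta(\partial_s\sigma)=c\,(u_s-a\,x').
\]
By \eqref{us}, $E$ is $C^1$ and $E(y(s))=\eta(\gamma'(s))$. Since $\partial_t\sigma=Y$,
\begin{align*}
E'&=Y(c)\,(u_s-ax')+c\,\big(b_xx'+b_zu_s-Y(a)\,x'\big)\\
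&=\big(Y(c)+cb_z\big)(u_s-ax')+c\,\big(X(b)-Y(a)\big)\,x'\\
&=\frac{d\eta_2}{c}\,E+c\,h\,x'.
\end{align*}
Solving this linear equation, with $p_\tau=\sigma(s,\tau)\in\mathcal U'$, we obtain
\[
E(t)=\eta(\gamma'(s))\,e^{\widetilde{d\eta}_2(\gamma(s),\,t-y(s))}
+x'(s)\int_{y(s)}^t (ch)(p_\tau)\,e^{\widetilde{d\eta}_2(p_\tau,\,t-\tau)}\,d\tau .
\]
All the times involved are at most $2r\le t_0$ in absolute value, so the exponentials are bounded by $\Lambda(\gamma(s))$ and $\Lambda(p_\tau)$ respectively. By \eqref{identities} and $|c|^{-1}\le K$, we have $|(ch)(p_\tau)|\le C\|\eta\wedge d\eta\|_{p_\tau}$. Thus the integrand is bounded by $C\alpha$. Dividing by $c$ gives \eqref{estimate}.
\end{proof}

\section{Existence}\label{sec:existence}

Assume that $\alpha_k\to0$, and apply Proposition \ref{key} to $\gamma(s)=e^{sX_k}(0)$. Here $x(s)=s$, $y(s)=0$ and $\eta_k(\gamma')=0$. So on $[-r,r]^2$ we have
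\[
u_k(0,0)=0,\qquad |\partial_su_k-a_k(s,t,u_k)|\le C\alpha_k,\qquad \partial_tu_k=b_k(s,t,u_k).
\]
The functions $u_k$ are therefore uniformly Lipschitz, and their graphs lie in $B$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a function $u$. Along this subsequence, $\partial_su_k$ and $\partial_tu_k$ converge uniformly to $a(s,t,u)$ and $b(s,t,u)$. Hence $u$ is $C^1$ with these partial derivatives, and its graph over $(-r,r)^2$ is an integral manifold of $\Delta$ through the origin. \qed

\section{Uniqueness}\label{sec:uniqueness}

Assume also that $\beta_k\to0$. Apply Proposition \ref{key} to any $C^1$ curve in $B$ of the form $\gamma(s)=(x_0,s,z(s))$ which is tangent to $\Delta$. Here $x'=0$, $|z'|\le K$ and $\eta_k(\gamma')=(\eta_k-\eta)(\gamma')$, so $|\partial_su_k|\le C\beta_k$. Since $\sigma_k(t,t)=\gamma(t)$ and $\sigma_k(0,t)=e^{tY_k}(\gamma(0))$, it follows that
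\[
\big|\gamma(t)-e^{tY_k}(\gamma(0))\big|=|u_k(t,t)-u_k(0,t)|\le Cr\beta_k\to0 .
\]
Thus $\gamma$ is determined by $\gamma(0)$. The hypotheses are symmetric in $x$ and $y$, so the same is true of curves $(s,y_0,z(s))$ in $B$ tangent to $\Delta$.

Now take two integral manifolds through the origin. Both are transverse to $\partial_z$. After decreasing $r$, they are given near the origin by graphs of $C^1$ functions $f,g$ on $[-r,r]^2$. These graphs lie in $B$, since the partial derivatives of $f$ and $g$ are bounded by $K$. The curves $(s,0,f(s,0))$ and $(s,0,g(s,0))$ are tangent to $\Delta$ and agree at $s=0$, so they coincide. For each $x_0$, the curves $(x_0,s,f(x_0,s))$ and $(x_0,s,g(x_0,s))$ then coincide for the same reason. Hence $f=g$. This completes the proof of Theorems \ref{ave} and \ref{main}. \qed

\section{Examples}

The examples in this section justify Remark \ref{wording} and play no part in the proof. The first shows that the limits in Definition \ref{defave} must be uniform.

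\begin{ex}\label{cantor}
Let $\phi$ be the Cantor function, extended by constants to $\mathbb R$, and consider the $2^k$ intervals at stage $k$ of the construction of the Cantor set. Let $\phi_k$ be a smooth nondecreasing function with $\phi_k(0)=0$ which rises by $2^{-k}$ inside the open middle third of each of these intervals and is locally constant elsewhere. Then
\[
\eta_k=dz-\phi_k(y)\,dx\ \to\ \eta=dz-\phi(y)\,dx,
\]
with $c_k\equiv1$ and $\Lambda_k\equiv1$. At any given point, $\eta_k\wedge d\eta_k=\phi_k'(y)\,dx\wedge dy\wedge dz$ is nonzero for at most one $k$. So both conditions of Definition \ref{defave} hold pointwise. However, an integral surface through the origin would be the graph of a function with $f_y=0$ and $f_x=\phi(y)$. This is impossible, because $\phi$ is not constant near $0$.
\end{ex}

In the next two examples the denominator $c_k$ is omitted from \eqref{averages}, and all limits are uniform on bounded sets. Uniqueness then fails, even when $c_k\ge1$.

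\begin{ex}\label{nonunique}
On the $(x,z)$-plane, for $k\ge2$, put $L=\frac14\log(z^2+k^{-2})$ and
\[
a_k=\exp\Big(L+\frac2k\sin(k^2L)\Big),\qquad c_k=2-\frac2k\cos(k^2L)\ge1 .
\]
Then $\eta_k=c_k(dz-a_k\,dx)\to\eta=2(dz-\sqrt{|z|}\,dx)$. Along an orbit of $X_k$ we have $dz=a_k\,d\tau$, and so
\begin{align*}
d\eta_{k,1}\,d\tau&=dc_k+c_k\,d\log a_k\\
&=dc_k+\Big[\Big(4k-\frac2k\Big)\cos(k^2L)-2\cos(2k^2L)\Big]dL .
\end{align*}
The integral of this expression over any orbit segment is $O(1/k)$. The undivided weights are therefore bounded, and both conditions hold. But $z=0$ and $z=x|x|/4$ are distinct integral curves through the origin.
\end{ex}

Existence fails as well, even for a contact structure.

\begin{ex}\label{contact}
We approximate $\eta=\frac12(dz-y\,dx)$ by forms with $c_k\equiv\frac12$. For such forms $d\eta_{k,1}=\frac12\partial_za_k$ and $d\eta_{k,2}=\frac12\partial_zb_k$. The undivided weights are thus the square roots of the vertical derivatives of the flows of $X_k$ and $Y_k$, where by the vertical derivative of a map we mean the $z$-derivative of its $z$-component.

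Choose smooth 1-periodic functions $\psi_1,\psi_2\ge0$ with sum $1$, each vanishing on some interval. Choose smooth 1-periodic $g_i$ with $g_i'\ge-1$, and $g_i'=-1$ on $\operatorname{supp}\psi_i$. Choose smooth $\kappa_i,\chi_i:[0,1]\to[0,1]$ such that $\kappa_1,\kappa_2$ have disjoint supports in $(0,1)$, $\chi_i(0)=0$, $\chi_i(1)=1$, and $\kappa_i=1$ on $\operatorname{supp}\chi_i'$. Set
\[
A(v,w)=\sum_{i=1}^2\chi_i(v)\psi_i(w),\qquad G(v,w)=\sum_{i=1}^2\kappa_i(v)g_i(w).
\]
Then $G_w\ge-1$, with equality wherever $A_v\ne0$.

Let $\lambda=e^{-k^2}$. On each slab $j\le ky\le j+1$, $j\in\mathbb Z$, put $v=ky-j$ and $w=k^2(z-jx/k)$, and define
\[
P=\partial_x+\frac{j+A}{k}\,\partial_z,\qquad F(x,y,z)=\Big(x,\,y,\,z+\frac{1-\lambda}{k^2}\,G\Big).
\]
These formulas match smoothly across the slabs, and $F$ is a diffeomorphism whose vertical derivative lies in $[\lambda,C]$. Let $X_k=F_*P$ and $Y_k=F_*\partial_y$. Then
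\[
a_k\circ F=\frac{j+A+(1-\lambda)AG_w}{k}=y+O(1/k),\qquad b_k\circ F=\frac{(1-\lambda)G_v}{k},
\]
so $\eta_k\to\eta$. Moreover,
\[
[X_k,Y_k]=F_*(-A_v\,\partial_z)=-\lambda\,(A_v\circ F^{-1})\,\partial_z ,
\]
which gives $\|\eta_k\wedge d\eta_k\|\le C\lambda$ by \eqref{identities}. For $|t|\le1$, the flows of $P$ and $\partial_y$ have vertical derivative at most $e^{Ck}$. Those of $X_k$ and $Y_k$ therefore have vertical derivative at most $Ce^{Ck}/\lambda$. The product of $\|\eta_k\wedge d\eta_k\|$ with the undivided weights is thus at most $Ce^{Ck}\lambda^{1/2}$, which tends to $0$. Yet $\ker\eta$ has no integral surface, since $\eta\wedge d\eta$ vanishes nowhere.
\end{ex}

\end{document}
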